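\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\abs}[1]{\vert #1\vert}
\newcommand{\ZFC}{\mathrm{ZFC}}

\parskip=\smallskipamount

\title{A Monadic Geometric Zero-One Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Keep each vertex of an infinite Cayley graph independently with probability $p$. Gilman, Gurevich and Miasnikov proved a first-order zero-one law for the resulting subgraph and suggested that it does not extend to monadic second-order logic. We show that for $\Z^d$, $d\ge2$, the monadic law holds for all $p$ if and only if every projective set of reals is Lebesgue measurable. In particular it is equiconsistent with an inaccessible cardinal. The same equivalence holds for every one-ended transitive graph with a uniqueness phase, and for every finitely presented group which is not virtually free. For virtually free groups the law is a theorem of ZFC. This follows from a general result: the monadic theory of a countable structure without thick ends is absolute. In the constructible universe, the law for a transitive hyperbolic tiling holds below the uniqueness threshold and fails above it.
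\end{abstract}

\maketitle

\section{Introduction}

Throughout, vocabularies are finite and relational, substructures are induced, and \emph{monadic} means monadic second-order. Graph-theoretic terms applied to a structure refer to its Gaifman graph, and $B_n(x)$ is the ball of radius $n$ about $x$. We call a structure \emph{transitive} if it is infinite, connected and locally finite, its relations have arity at most two, and its automorphism group acts transitively. The main examples are Cayley graphs and Cayley diagrams of infinite finitely generated groups.

The classical zero-one law for first-order sentences on finite structures~\cite{F,GKLT} does not extend to monadic sentences~\cite{KS}. Gilman, Gurevich and Miasnikov~\cite{GGM} found a geometric counterpart of the classical law. For $0<p<1$ let $X_p$ be the random substructure of $X$ which contains each element independently with probability $p$; this is site percolation on $X$. Their results imply that for transitive $X$ every first-order sentence has probability $0$ or $1$ in $X_p$, and that this probability does not depend on $p$. See~\cite{CDY,MiS} for related laws on finite tori.

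The authors of~\cite{GGM} hoped for applications to percolation on groups, as studied in~\cite{BS1}. The basic events of that subject, such as existence and uniqueness of an infinite component, are not first-order, but they are monadic. The paper~\cite{GGM} closes with evidence against a monadic law: an infinite path from the root of a tree can exist with intermediate probability. That event names the root, however. A sentence about $X_p$ itself defines an invariant event, and for transitive $X$ a measurable invariant event has probability $0$ or $1$~\cite[Chapter 7]{LP}. So the question is whether monadic sentences have probabilities at all.

\begin{definition}
$X$ \emph{obeys the monadic law at $p$} if every monadic sentence is either almost surely true or almost surely false in $X_p$.
\end{definition}

To state the answer we recall some terminology. A ray is a one-way infinite path. Two rays are equivalent if no finite set separates their tails, and the equivalence classes are the \emph{ends}. An end is \emph{thick} if it contains infinitely many disjoint rays. The threshold $p_c$ is the infimum of the $p$ for which $X_p$ almost surely has an infinite component, and $p_u$ is the infimum of those for which it has exactly one. For transitive $X$ uniqueness holds at every $p>p_u$~\cite{Sc}. A real, a set of reals, or a structure on $\N$ is \emph{analytical} (in a real $e$) if it is definable in second-order arithmetic (with parameter $e$). A set is \emph{projective} if it is analytical in some real.

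\begin{theorem}\label{th:main}
Let $X$ be either
\begin{itemize}
\item[(a)] a one-ended transitive structure with $p_u<1$, or
\item[(b)] a Cayley graph or diagram of a finitely presented group which is not virtually free.
\end{itemize}
There is $p_0<1$ such that the following are equivalent for every nonempty open interval $I\subseteq(p_0,1)$.
\begin{enumerate}
\item $X$ obeys the monadic law at every $p\in(0,1)$.
\item $X$ obeys the monadic law at every $p\in I$.
\item Every projective set of reals is Lebesgue measurable.
\end{enumerate}
Moreover, for every analytical set $P$ of reals there is a monadic sentence which, for $p>p_0$, is almost surely true in $X_p$ if $p\in P$ and almost surely false otherwise.
\end{theorem}

Condition (3) is false under G\"odel's axiom $V=L$ and true under projective determinacy~\cite{J}. By theorems of Solovay~\cite{So} and Shelah~\cite{Sh2} it is equiconsistent over ZFC with the existence of an inaccessible cardinal. The same therefore holds for the monadic zero-one law on the square lattice. There is also a result for individual values of $p$, valid throughout the uniqueness phase.

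\begin{theorem}\label{th:unique}
Let $X$ be transitive and one-ended, let $p_c<p<1$, and suppose that $X_p$ almost surely has a unique infinite component.
\begin{enumerate}
\item If $V=L$, then $X$ does not obey the monadic law at $p$.
\item If $X$ and $p$ are analytical, then $X$ obeys the monadic law at $p$ if and only if every analytical set of reals is Lebesgue measurable.
\end{enumerate}
\end{theorem}

In the absence of thick ends no additional axioms are needed.

\begin{theorem}\label{th:thin}
If $X$ is transitive and $X_p$ almost surely has no thick end, then $X$ obeys the monadic law at $p$.
\end{theorem}

A Cayley graph of a virtually free group is quasi-isometric to a tree of bounded degree, so none of its subgraphs has a thick end. This settles the question for all finitely presented groups.

\begin{corollary}\label{co:groups}
Let $X$ be a Cayley graph or diagram of an infinite finitely presented group $G$. Then $X$ obeys the monadic law at every $p$ if and only if $G$ is virtually free or every projective set is Lebesgue measurable.
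\end{corollary}

Both kinds of behavior can occur above $p_c$ on a single graph. For the graphs in the next theorem $p_c<p_u<1$~\cite{BS2}.

\begin{theorem}\label{th:planar}
A one-ended nonamenable planar transitive graph obeys the monadic law at every $p<p_u$. If $V=L$, it obeys the law at no $p\in(p_u,1)$.
\end{theorem}

The closest earlier result is that monadic properties of labeled binary trees are measurable~\cite{GMMS}. Corollary~\ref{co:groups} parallels the theorem of Muller--Schupp and Kuske--Lohrey that a Cayley diagram has decidable monadic theory exactly when the group is virtually free~\cite{MS,KL}. The use of grid minors for monadic coding goes back to Seese~\cite{Se}, and questions about labelings of a full infinite grid are known to depend on set theory~\cite{Fi}. The difficulty in our setting is that a sentence has no coordinates and cannot see deleted vertices. It can find a grid, but by choosing among grids it can read whatever it likes. We need canonical information which is random and also determines $p$.

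Section~\ref{se:absolute} proves an absoluteness theorem and deduces Theorem~\ref{th:thin}. Sections~\ref{se:arithmetic}--\ref{se:random} extract the canonical information. Theorems~\ref{th:main} and~\ref{th:unique} are proved in Section~\ref{se:nonmeasurable}, and Theorem~\ref{th:planar} in Section~\ref{se:planar}. We refer to~\cite{Di,J,LP} for standard facts about graphs, set theory and percolation.

Here are some examples.
\begin{enumerate}
\item Theorem~\ref{th:main} applies to $\Z^d$ for $d\ge2$, and to every finitely generated amenable group which is not virtually cyclic, since then $p_u=p_c<1$~\cite{LP,DGRSY}. Under $V=L$ the law holds below $p_c$ and fails above it.
\item For a rational $p>p_c$, the law for $\Z^d$ at $p$ is equivalent to the measurability of all analytical sets.
\item Provably in ZFC, there is a monadic sentence which for $p$ near $1$ is almost surely true in $(\Z^2)_p$ if $p$ is rational and almost surely false if it is not.
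\end{enumerate}
One-ended Cayley graphs with $p_u=1$ have recently been announced~\cite{One}. Theorem~\ref{th:main} does not cover them, and we do not know whether Corollary~\ref{co:groups} holds for all finitely generated groups.

\section{A Sufficient Condition for Absoluteness}\label{se:absolute}

In this section relations may have any arity. Let $\ZFC^*$ be a finite part of ZFC large enough to prove the theorems quoted below, and let $M$ be a transitive model of $\ZFC^*$. By Mostowski's theorem, a $\Pi^1_1$ statement about reals of $M$ holds in $M$ if and only if it is true.

\begin{definition}
Let $A\in M$ be a structure which is countable in $M$. It is \emph{absolute} for $M$ if every monadic formula, with parameters from $M$, has the same truth value in $A$ whether its set quantifiers range over all subsets of $A$ or only over those in $M$.
\end{definition}

\begin{theorem}\label{th:absolute}
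A countable structure without thick ends is absolute for every transitive model of $\ZFC^*$ in which it is countable. For structures of bounded degree on $\N$ the converse holds.
\end{theorem}

The converse is proved after Lemma~\ref{le:frame}.

\begin{lemma}\label{le:union}
If a family of absolute structures with a common vocabulary lies in $M$ and is countable in $M$, then its disjoint union is absolute.
\end{lemma}

\begin{proof}
Treat the parameters as predicates. By the composition theorem~\cite{Sh1}, the truth of a monadic sentence in a disjoint union is determined, by a computable rule, from the numbers of summands satisfying each of finitely many monadic sentences, counted up to a finite threshold. Both the rule and these numbers are computed correctly in $M$.
\end{proof}

The \emph{iteration} $D^*$ of a structure $D$ has as elements the finite words over $D$. It carries the relation linking $w$ to $wa$, a predicate for the words $waa$, and, for each relation of $D$, the relation formed by the tuples $(wa_1,\dots,wa_n)$ with $(a_1,\dots,a_n)$ in that relation.

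We use Walukiewicz's form of Muchnik's theorem~\cite{W,BeB}. From a monadic formula $\phi(\bar P)$ about iterations one can compute a finite parity automaton such that, for all $D$ and $\bar P$, the formula holds in $D^*$ exactly when the first player has a winning strategy in the following game. Positions are pairs $(w,q)$ of a word and a state, beginning with the empty word and the initial state. The first player chooses a set $Z_{q'}\subseteq D$ for each state $q'$, subject to a monadic formula evaluated in $D$. This formula is determined by $q$ and by which of the sets $\bar P$ contain $w$, and it has the last letter of $w$, if any, as a parameter. The second player picks $q'$ and $a\in Z_{q'}$ and moves to $(wa,q')$. A player who cannot move loses, and infinite plays are decided by the parity condition on the states.

\begin{lemma}\label{le:iteration}
If $D$ is absolute, so is $D^*$.
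\end{lemma}

\begin{proof}
Suppose $\phi(\bar P)$ holds in $D^*$ according to $M$. Then $M$ contains a strategy which it believes to be winning. The strategy is a function on finite sequences of moves of the second player, so it is coded by a real of $M$. Its moves are legal because $D$ is absolute. The assertion that all its infinite plays satisfy the parity condition is $\Pi^1_1$, and hence true. Thus $\phi(\bar P)$ is true. The same argument applies to $\neg\phi$.
\end{proof}

A tree-decomposition of a structure is a family of subsets $V_t$, called parts, indexed by a tree, such that each vertex and edge lies in a part and the parts containing a given vertex form a subtree. Every tuple in a relation then lies in a part. The \emph{adhesion} of a tree edge $st$ is $\abs{V_s\cap V_t}$.

\begin{proof}[Proof of the first assertion of Theorem~\ref{th:absolute}]
A graph without thick ends has no half-grid minor, and so it has none in $M$. Robertson, Seymour and Thomas~\cite[(2.6)]{RST} proved that such a graph has a tree-decomposition into finite parts in which the adhesion does not tend to infinity along any ray of the tree; see also~\cite{AJKP}. Apply this in $M$. We may take the tree $T$ to be countable and rooted. After replacing nodes by paths or rays with a constant part, we may assume that each node has at most two children. Write $a(e)$ for the adhesion of $e$. The condition on rays is $\Pi^1_1$, so it is true.

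For $k\ge-1$, a \emph{$k$-piece} is a component of what remains of $T$ when the edges with $a(e)\le k$ are removed. For a piece $Q$ let $Q^+$ consist of its nodes and their children. Call $Q$ \emph{good} if every structure in $M$, of any vocabulary, which has in $M$ a tree-decomposition over $Q^+$ with finite parts and adhesion bounded by the function $a$, is absolute. Pieces with one node are good, since the structures in question are finite.

We claim that a $k$-piece $Q$ is good if all the $(k+1)$-pieces in it are good. Let $A$ be a structure decomposed over $Q^+$. Contract each $(k+1)$-piece to a node, taking the union of its parts. This gives a tree-decomposition $(W_s)$ of $A$ with adhesion at most $k+1$. Let $A_s$ be a copy of the substructure on $W_s$, enlarged as follows. For each child $s'$ of $s$, list $W_s\cap W_{s'}$ as $u_1,\dots,u_j$. Add to $A_s$ a new element, the \emph{port} of $s'$, and link it to $u_i$ by a new relation $E_i$. In $A_{s'}$ mark $u_i$ by a new predicate $P_i$. All this is done in $M$.

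If $s$ is a $(k+1)$-piece, then $A_s$ has a decomposition over $s^+$ of the required kind, so it is absolute. The other $A_s$ are finite. By Lemmas~\ref{le:union} and~\ref{le:iteration} the iteration $D^*$ of their disjoint union $D$ is absolute. Let $L\subseteq D^*$ consist of the words $wu$ where, for some $s$, the word $w$ lists the ports on the path from the root to $s$ and $u\in A_s$ is not a port. Within $L$ identify $wu$ with $w\pi u'$ whenever $E_i(\pi,u)$ and $P_i(u')$ hold for some $i$. The equivalence relation so generated is monadically definable from $L\in M$, and the quotient is $A$. Subsets of $A$ correspond to unions of equivalence classes, both in $M$ and outside it. So $A$ is absolute, which proves the claim.

The tree $T$ is a $(-1)$-piece. If it were not good, the claim would give $k$-pieces $Q_{-1}\supseteq Q_0\supseteq\cdots$, none of them good. Let $t_k$ be the node of $Q_k$ nearest the root. If $t_k$ is eventually constant, then $Q_k$ is eventually a single node, which is impossible. Otherwise the $t_k$ lie on a ray which has a tail in each $Q_k$. The adhesion tends to infinity along this ray, again a contradiction.
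\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:thin}]
We use Solovay's argument that absolute properties are measurable~\cite{So,FN}. Assume $X$ has universe $\N$, and fix a monadic sentence $\phi$. By reflection choose a countable transitive model $M$, containing $X$ and $p$, of enough of ZFC that its random extensions satisfy $\ZFC^*$ and the forcing theorem for the statement ``$Y\models\phi$''. Almost every $Y=X_p$ is random over $M$ for the product measure. There is a Borel set $Z$, coded in $M$, such that for random $Y$ the model $M[Y]$ satisfies ``$Y\models\phi$'' exactly when $Y\in Z$. By Theorem~\ref{th:absolute}, almost surely $Y\models\phi$ if and only if $Y\in Z$. So $\phi$ defines a measurable invariant event, and its probability is $0$ or $1$.
\end{proof}

\section{Arithmetic at a Thick End}\label{se:arithmetic}

Let $K$ be a connected graph of bounded degree. Monadic formulas can quantify over sets of edges of $K$. Indeed, color the vertices with boundedly many colors so that distinct vertices at distance at most two differ, and record for each color the vertices whose edge to a neighbor of that color lies in the set. Thus formulas can speak of paths and rays. They can say that a set is finite (it lies in a connected set containing no ray), that two rays are equivalent, and that a finite set has even size (it is the set of odd-degree vertices of a finite set of edges). All formulas in this section depend only on the degree bound.

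\begin{definition}
Consider a family of disjoint rays in an end $\omega$, and let $N$ be the set of their initial vertices. Vertex sets $U,U_1,U_2,U_3$ \emph{code} the relation on $N$ which holds for $(y_1,y_2,y_3)$ when a single component of $U$ contains, for each $i$, a vertex of $U_i$ on the ray of $y_i$. A \emph{frame} at $\omega$ is such a family together with codes for two relations which make $N$ isomorphic to $(\N,+,\times)$.
\end{definition}

\begin{lemma}\label{le:frame}
Being a frame is a monadic property, and an end has a frame if and only if it is thick.
\end{lemma}

\begin{proof}
Represent the family by its set of edges. Coded relations are monadically definable, and the Peano axioms with induction for all subsets characterize $(\N,+,\times)$. A frame clearly makes its end thick. Conversely, for infinitely many disjoint equivalent rays every ternary relation has a code. Enumerate its triples. For each in turn choose a finite connected set which meets the three rays and is at distance at least two from the sets already chosen; this is possible because the rays are equivalent. Put this set into $U$, and put one of its vertices on the $i$th ray into $U_i$.
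\end{proof}

Given a frame we identify $N$ with $\N$. Since subsets of $N$ are sets of vertices, every formula of second-order arithmetic translates into a monadic formula.

This gives the converse in Theorem~\ref{th:absolute}. Suppose a structure of bounded degree, coded by a real $e$, has a thick end. Take a countable transitive model $M\ni e$ of a large part of $\ZFC+V=L[e]$. The structure has a thick end in $M$ by Mostowski's theorem. Consider the sentence saying that in the arithmetic of some frame all reals are constructible from a single real. It holds according to $M$, and fails according to the extension of $M$ by $\aleph_1$ Cohen reals. The two models cannot both be right.

Now fix a thick end $\omega$ and a frame at $\omega$. For a finite set $T$ let $C(T)$ be the component of $K-T$ containing tails of the rays of $\omega$. Write $\partial C$ for the set of vertices outside $C$ with a neighbor in $C$. A finite set $T$ \emph{separates} $S$ if it meets every ray of $\omega$ starting in $S$, or equivalently if $S\cap C(T)=\emptyset$. A separator of $S$ is \emph{minimal} if no proper subset of it separates $S$, and \emph{minimum} if no set of smaller size does. If $T$ is a minimal separator of $S$, then $T=\partial C(T)$, and each $t\in T$ is joined to $S$ by a path meeting $T\cup C(T)$ only in $t$.

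Call $T$ \emph{linked} if it is a minimum separator of itself. Minimum separators of any set are linked, and so are subsets of linked sets. Monadic logic cannot count arbitrary finite sets, but it can count these.

\begin{lemma}\label{le:count}
There is a monadic formula $\mathrm{count}(T,k)$, with the frame as parameter, which implies $\abs T=k$ and which holds whenever $T$ is linked and $\abs T=k$.
\end{lemma}

\begin{proof}
The formula says that a system of disjoint, possibly trivial, paths matches $T$ bijectively with $\{0,\dots,k-1\}\subseteq N$. Suppose $\abs T=k$ and there is no such system. By Menger's theorem a set $W$ with $\abs W<k$ meets all paths between the two sets. One of the first $k$ rays of the frame avoids $W$, so its initial vertex lies in $C(W)$. Hence $T\cap C(W)=\emptyset$, and $T$ is not linked.
\end{proof}

It follows that $T$ is a minimum separator of $S$ if and only if $T$ separates $S$, $\mathrm{count}(T,k)$ holds for some $k$, and $\mathrm{count}(T',j)$ fails for every separator $T'$ of $S$ and every $j<k$. So this property is definable, and so is being linked.

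\begin{lemma}\label{le:separators}
A finite nonempty set $S$ has only finitely many minimal separators of each size. Among its minimum separators there is a unique one for which $C(T)$ is largest under inclusion.
\end{lemma}

\begin{proof}
Suppose there are infinitely many minimal separators of size $k$. By the sunflower lemma infinitely many of them have the same pairwise intersection $W$. By minimality some $s\in S$ lies in $C(W)$. Choose $k+1$ disjoint rays of $\omega$ in $C(W)$ and a finite connected set $L\subseteq C(W)$ containing $s$ and their initial vertices. One of our separators misses $L$. It also misses one of the rays, so it does not separate $s$, a contradiction.

Let $T,T'$ be minimum separators, $C=C(T)$ and $C'=C(T')$. Both $\partial(C\cup C')$ and $\partial(C\cap C')$ separate $S$, and
\[
\abs{\partial(C\cup C')}+\abs{\partial(C\cap C')}\le\abs{\partial C}+\abs{\partial C'}.
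\]
So $\partial(C\cup C')$ is a minimum separator, and its component is $C\cup C'$. The second assertion now follows from the first.
\end{proof}

Fix a vertex $x$. For $k\ge1$ let $S_k$ be the union of all linked minimal separators of $\{x\}$ of size at most $k$. This is a finite set containing $x$. Let $T_k$ be the minimum separator of $S_k$ given by Lemma~\ref{le:separators}, and put $F_k=K-C(T_k)$. By the remarks above, $T_k$ is monadically definable from $x$, $k$ and the frame. It does not depend on which frame at $\omega$ is used.

\begin{lemma}\label{le:exhaust}
Each $F_k$ is connected, each vertex of $K$ lies in $F_k$ for all large $k$, and $\abs{T_k}\to\infty$.
\end{lemma}

\begin{proof}
If $T\subseteq S_k$, then $C(T_k)\subseteq C(T)$. So each vertex of $S_k$ is joined to $x$ within $F_k$. Likewise each vertex of $T_k$ is joined to $S_k$, and every other vertex of $F_k$ is joined to $T_k$, within $F_k$.

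Let $L\ni x$ be finite and connected, and let $T$ be a minimum separator of $L\cup\partial L$. It is linked, and it misses $L$ because $T=\partial C(T)$. Each $t\in T$ can therefore be reached from $x$ without passing through $T-\{t\}$, so $T$ is a minimal separator of $\{x\}$. For $k\ge\abs T$ we get $T\subseteq S_k$ and $L\subseteq F_k$. Finally $T_k$ meets every ray of $\omega$ starting in $F_k$, and $\omega$ is thick.
\end{proof}

\section{Readings of a Substructure}\label{se:readings}

From now on $X$ is transitive of degree $d$, and we use only its Gaifman graph. We shall first restore the isolated deleted vertices of a substructure. Separators computed after this restoration carry no bias as to which of those vertices had been deleted.

Choose $\ell$ so that any two neighbors of a vertex $z$ which lie in the same component of $X-z$ are joined in that component by a path of length at most $\ell$. Put $R=2\ell+3$.

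\begin{definition}
A \emph{petal} with \emph{base} $z$ is the intersection of $B_R(z)$ with a component of $X-z$. The neighbors of $z$ in the petal are its \emph{marked} vertices.
\end{definition}

Petals are connected, and there are finitely many up to isomorphism. If $X$ has no cut vertex, the only petal at $z$ is $B_R(z)-z$. The next lemma shows that a petal can be recognized without seeing its base.

\begin{lemma}\label{le:petal}
If $f$ is an isomorphism from a petal $P$ to an induced subgraph of $X$, then $f(P)$ is a petal whose marked vertices are the images of those of $P$.
\end{lemma}

\begin{proof}
Let $z$ be the base of $P$. A vertex $u\in P$ with $d(u,z)<R$ has all its neighbors in $P\cup\{z\}$. Hence if $u$ is unmarked, $f(u)$ has no neighbor outside $f(P)$. If $u$ is marked, $f(u)$ has exactly one such neighbor, which we call $m(u)$.

Let $w\in P$ with $n=d(w,z)\le\ell+1$, and let $A_w$ be the set of marked vertices in $B_n(w)$. Geodesics from $w$ to the vertices of $B_n(w)-z$ avoid $z$. So these vertices lie in $P$, at distance less than $R$ from $z$, and $f$ maps them into $B_n(f(w))$. The two balls are isomorphic. Therefore exactly one vertex $z'$ of $B_n(f(w))$ is missed, and a count of edges shows that $z'$ has $\abs{A_w}$ neighbors in that ball. There is a marked $u$ with $d(w,u)=n-1$, and necessarily $z'=m(u)$. Thus $z'\notin f(P)$, and its neighbors in the ball must be the vertices of $f(A_w)$. So $m$ is constant on $A_w$.

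If $w'$ is adjacent to $w$ and $d(w',z)\ge n$, the vertex $u$ lies in $A_{w'}$ as well. Also each marked $v$ lies in $A_v$. By the choice of $\ell$, the function $m$ takes a single value $z'$.

The connected set $f(P)$ lies in a component $Q$ of $X-z'$. Any neighbor of $z'$ in $Q$ is reached from the image of a marked vertex by a path in $Q$ of length at most $\ell$. By the first paragraph this path stays in $f(P)$ and ends at the image of a marked vertex. Applying the first paragraph along geodesics from $z'$ now gives $f(P)=Q\cap B_R(z')$.
\end{proof}

Let $K_0$ be a component of a substructure $Y\subseteq X$. Its \emph{completion} $K$ is the subgraph of $X$ induced by $K_0$ and the bases of all petals contained in $K_0$. The vertices of $K-K_0$ lie outside $Y$; we call them \emph{holes}.

If $z$ is a hole with petal $P$, then $K-z$ lies in the component of $X-z$ containing $P$. So the neighbors of $z$ in $K$ are the marked vertices of $P$. These have degree $d-1$ in $K_0$ and are adjacent to no other hole. By Lemma~\ref{le:petal} the holes correspond exactly to the sets of marked vertices of those induced copies of petals in $K_0$ whose marked vertices have degree $d-1$ in $K_0$. Representing a set of holes by the set of their neighbors, we can translate monadic formulas about $K$ into monadic formulas about $K_0$. The inclusion $K_0\subseteq K$ is a quasi-isometry of graphs of bounded degree, so it identifies their ends and preserves thickness.

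Let $\omega$ be a thick end of $K$. A vertex $x\in K$ is \emph{admissible} if $\{x\}$ is the only one-element separator of $\{x\}$. For instance, any vertex on a double ray with both tails in $\omega$ is admissible. Form $T_k$ and $F_k$ from $K$, $\omega$ and an admissible $x$. Call $z\in T_k$ \emph{free} if it is the base of a petal which is contained in $K_0$ and meets $C(T_k)$.

\begin{definition}
The \emph{reading} of $Y$ at $(\omega,x)$ is the sequence $(t_k,a_k,b_k,c_k)_{k\ge1}$, where $t_k=\abs{T_k}$, $a_k$ is the number of free vertices of $T_k$, and $b_k$ is the number of these which lie in $Y$. The entry $c_k$ is the parity of the number of holes in $F_k$ if $F_k$ is finite, and is $0$ otherwise.
\end{definition}

\begin{lemma}\label{le:definable}
The reading at $(\omega,x)$ is monadically definable in $Y$ from $x$ and any frame at $\omega$. Consequently, for each formula $\psi$ of second-order arithmetic there is a monadic sentence which holds in $Y\subseteq X$ exactly when some reading of $Y$ satisfies $\psi$.
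\end{lemma}

\begin{proof}
Freeness is definable by Lemma~\ref{le:petal}. The sets counted by $t_k$, $a_k$ and $b_k$ are subsets of $T_k$, hence linked, and Lemma~\ref{le:count} applies. Finiteness and parity are definable. The sentence quantifies over a component of $Y$, a frame in its completion, and $x$.
\end{proof}

\section{Readings of Random Substructures}\label{se:random}

Write $Y=X_p$. Each end of $Y$ is contained in an end of $X$. Call $p$ \emph{suitable} if $X$ has only countably many thick ends and almost surely no two ends of $Y$ are contained in the same end of $X$. In Lemmas~\ref{le:plus}--\ref{le:atoms} we assume that $p$ is suitable.

For $x\in X$ and a thick end $\xi$ of $X$, let $r_{x,\xi}$ be the reading of $Y$ at $(\omega,x)$, where $\omega$ is the end of $Y$ in $\xi$. It is defined when $\omega$ exists and is thick and $x$ is admissible. Almost surely every reading of $Y$ is one of these countably many $r_{x,\xi}$. The relation $r=r_{x,\xi}(Y)$ is $\Sigma^1_1$ in $X$ and a ray of $\xi$, so $r_{x,\xi}$ is a measurable partial function.

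Fix $x$ and $\xi$. Two disjoint equivalent rays have tails in a common $2$-connected subgraph. So there is a block $\Lambda$ of $X$ in which all rays of $\xi$ have tails. If $X$ is one-ended, it has no cut vertex and $\Lambda=X$. For $z\in\Lambda$ let $U(z)$ be the petal at $z$ which meets $\Lambda$, and put
\[
Y^+=\{z\in\Lambda : z\in Y\text{ or }U(z)\subseteq Y\}.
\]

\begin{lemma}\label{le:plus}
The following hold.
\begin{enumerate}
\item If $U(z)\subseteq Y$, then adding $z$ to $Y$ or removing it does not change $Y^+$.
\item If a component $K_0$ of $Y$ meets $\Lambda$ and has completion $K$, then $K\cap\Lambda$ is a component of $Y^+$.
\item Outside a null set, $Y^+$ determines whether $r_{x,\xi}$ is defined, and it determines the sets $T_k$. These lie in $\Lambda$, and $z\in T_k$ is free exactly when $U(z)\subseteq Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The vertex $z$ stays in $Y^+$. Any other vertex of $\Lambda$ which could be affected is within distance $R$ of $z$, so it lies in $U(z)\subseteq Y$.

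(2) Paths between vertices of a block stay in the block, so $K\cap\Lambda$ is connected. The petal of a hole $z\in K\cap\Lambda$ is $U(z)$, so $K\cap\Lambda\subseteq Y^+$. Let $z\in Y^+$ be adjacent to $u\in K\cap\Lambda$. If both are in $Y$, then $z\in K_0$. If $u\notin Y$, then $z\in U(u)\subseteq K_0$. If $z\notin Y$, then $u\in U(z)\subseteq Y$, so $U(z)\subseteq K_0$. In each case $z\in K$.

(3) A vertex outside $\Lambda$ is separated from $\omega$ by a cut vertex, so it is not admissible. A ray of $\xi$ which starts in $\Lambda$ stays in $\Lambda$. By (2) and suitability, the rays of $\omega$ starting in $K\cap\Lambda$ are precisely the rays of $\xi$ in the component of $x$ in $Y^+$. This family of rays determines the existence and thickness of $\omega$, the admissibility of $x$, and the minimal separators of subsets of $K\cap\Lambda$, all of which lie in $\Lambda$. It also determines $T_k$, since $C(T)\subseteq C(T')$ exactly when $T$ separates $T'$. Finally each $z\in T_k$ has a neighbor in $C(T_k)$, and $C(T_k)$ lies in the component of $X-z$ containing $U(z)$. This gives the description of free vertices.
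\end{proof}

Given a reading, let $k(j)$ be the least $k$ with $t_k\ge j^2$. Say that the reading \emph{measures} the real number $q$ if $q$ is the only number for which
\begin{equation}\label{eq:measure}
\frac{b_{k(j)}-q\,a_{k(j)}}{t_{k(j)}}\longrightarrow0 .
\end{equation}

\begin{lemma}\label{le:measure}
Almost surely every reading satisfies~\eqref{eq:measure} with $q=p$. Hence no reading measures a number other than $p$, and every reading with $\liminf a_k/t_k>0$ measures $p$.
\end{lemma}

\begin{proof}
It suffices to treat $r_{x,\xi}$. Fix $j$ and let $T=T_{k(j)}$. Put $w_z=1/\abs T$ if $r_{x,\xi}$ is defined and $z\in T$, and $w_z=0$ otherwise. For $z\in\Lambda$ put
\[
\eta_z=\mathbf 1[U(z)\subseteq Y]\,\bigl(\mathbf 1[z\in Y]-p\bigr).
\]
With $q=p$ the quotient in~\eqref{eq:measure} is $\sum_zw_z\eta_z$. Suppose $d(z,z')>R$, and condition on $Y-\{z\}$. If $U(z)\not\subseteq Y$, then $\eta_z=0$. Otherwise, by Lemma~\ref{le:plus}, $w_zw_{z'}\eta_{z'}$ does not depend on whether $z\in Y$, while $\eta_z$ has conditional mean zero. So $w_zw_{z'}\eta_z\eta_{z'}$ has expectation zero. The remaining pairs give
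\[
\mathbb E\Bigl(\sum_zw_z\eta_z\Bigr)^2\le\frac{\abs{B_R(x)}}{j^2}.
\]
This is summable in $j$, so the quotients tend to zero almost surely.
\end{proof}

Call $z\in\Lambda$ \emph{deep} if $\Lambda\cap B_{2R}(z)\subseteq Y^+$.

\begin{lemma}\label{le:atoms}
Let $E$ be an event on which $r_{x,\xi}$ is defined. Suppose either that on $E$ the set $\bigcup_kT_k$ contains infinitely many deep vertices, or that $X$ is one-ended and on $E$ the completion $K$ contains infinitely many deep vertices. Then $\Pr(E\cap\{r_{x,\xi}=r\})=0$ for every $r$.
\end{lemma}

\begin{proof}
Let $A=\{r_{x,\xi}=r\}$ and $\epsilon>0$. Choose an event $Z$ depending on a finite set $W$ with $\Pr(A\bigtriangleup Z)<\epsilon$. For $Y\in E$ let $z$ be the first deep vertex of the stated kind, in a fixed enumeration of $X$, with $B_R(z)\cap W=\emptyset$. Put
\[
\Phi_1(Y)=Y\cup U(z)\cup\{z\},\qquad \Phi_0(Y)=\Phi_1(Y)-\{z\}.
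\]
Neither map changes $Y^+$, because $z$ is deep and by Lemma~\ref{le:plus}(1). So $z$ can be recovered from $\Phi_i(Y)$. As only $B_R(z)$ is altered, $\Pr(\Phi_i^{-1}(D))\le c\Pr(D)$ for all events $D$, where $c$ depends only on $X$ and $p$.

The readings of $\Phi_0(Y)$ and $\Phi_1(Y)$ differ. In the first case $z\in T_k$ for some $k$, and $b_k$ is strictly larger for $\Phi_1(Y)$. In the second case $K$ has one end, so every $F_k$ is finite, and $c_k$ differs when $z\in F_k$. Thus for almost every $Y\in E\cap A\cap Z$ one of the $\Phi_i(Y)$ lies in $Z-A$. It follows that $\Pr(E\cap A)\le(1+2c)\epsilon$.
\end{proof}

It remains to show that these lemmas apply.

\begin{lemma}\label{le:rays}
If $Z$ is a connected locally finite graph and $p>p_c(Z)$, then $Z_p$ almost surely contains infinitely many disjoint rays.
\end{lemma}

\begin{proof}
Suppose a locally finite graph has at most $j$ disjoint rays. By Menger's theorem each finite set is cut off from infinity by at most $j$ vertices. So each vertex is cut off by infinitely many disjoint sets of size at most $j$, and any further independent thinning leaves no infinite component. But a slight thinning of $Z_p$ almost surely leaves one. Hence $Z_p$ has arbitrarily many disjoint rays, and by a theorem of Halin~\cite[Chapter 8]{Di} it has infinitely many.
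\end{proof}

\begin{lemma}\label{le:unique}
Under the hypotheses of Theorem~\ref{th:unique}, $p$ is suitable and almost surely $Y$ has exactly one end, which is thick. No $r_{x,\xi}$ takes any value with positive probability.
\end{lemma}

\begin{proof}
If $Y$ had two ends with positive probability, deleting a finite set would produce two infinite components with positive probability. So there is one end, and it is thick by Lemma~\ref{le:rays}. With positive probability a given ball $B_{2R}(z)$ lies in the infinite component. By ergodicity this almost surely happens for infinitely many $z$. Now apply Lemma~\ref{le:atoms}.
\end{proof}

\begin{lemma}\label{le:peierls}
Under the hypotheses of Theorem~\ref{th:main} there is $p_0<1$ such that every $p>p_0$ is suitable and has the following property. On an event $E$ of positive probability some fixed $r_{x,\xi}$ is defined, measures $p$, and takes each value with probability zero.
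\end{lemma}

\begin{proof}
A \emph{cut} will mean the set of edges between two complementary connected sets of vertices of $X$. Fix a vertex $o$, the identity in case (b). We first find an end $\xi$ and a constant $\kappa$ such that the following hold for $p$ near $1$.
\begin{itemize}
\item[(i)] $p$ is suitable, and almost surely $Y$ has a thick end in $\xi$.
\item[(ii)] At most $\kappa^m$ cuts of size $m$ separate $o$ from $\xi$.
\end{itemize}
In case (a), (i) is Lemma~\ref{le:unique}. Easo, Severo and Tassion~\cite{EST} proved that in a transitive graph whose bond percolation threshold is less than $1$, the number of minimal edge cutsets of size $m$ between a vertex and infinity is at most exponential in $m$. The bond threshold is at most the site threshold, so (ii) holds.

In case (b), let $t$ bound the lengths of the relators. We use an argument from~\cite{BB,Ti}. A cut cannot be split into two nonempty parts at distance more than $t$. Otherwise every relator cycle, and hence every cycle, would cross each part an even number of times, whereas the connectedness of the two sides gives a cycle crossing each part once. We say that cuts are \emph{$t$-connected}. For $p$ near $1$, almost surely all $(t+2)$-connected sets of deleted vertices are finite. Then
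\begin{itemize}
\item[(iii)] a cut is finite if all but finitely many of its edges have a deleted endpoint.
\end{itemize}
Two ends of $Y$ lie in distinct components $F,F'$ of $Y-S$ for some finite $S$. The edges leaving the component of $X-F$ which contains $F'$ form a cut, and it is finite by (iii). So the two ends lie in different ends of $X$.

By Dunwoody's theorem~\cite{Du} the group is the fundamental group of a finite graph of groups with finite edge groups and finite or one-ended vertex groups. The thick ends of $X$ correspond to cosets of the one-ended vertex groups, so there are countably many; see~\cite{TW}. Thus $p$ is suitable. As the group is not virtually free, some vertex group $H$ is one-ended. It is finitely generated and undistorted because the edge groups are finite. A large enough neighborhood $Z$ of $H$ is a connected one-ended graph, and its rays lie in a single end $\xi$ of $X$. Since $H$ has superlinear growth, $p_c(Z)<1$~\cite{DGRSY}. Lemma~\ref{le:rays} and suitability give (i).

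A two-way infinite geodesic of $H$ gives a quasi-geodesic $\gamma$ of $X$ through $o$, both of whose halves tend to $\xi$. A cut of size $m$ separating $o$ from $\xi$ meets both halves and has diameter $O(m)$. So it contains one of $O(m)$ specified edges of $\gamma$. The number of $t$-connected sets of $m$ edges containing a given edge is at most exponential in $m$. This proves (ii).

We now treat both cases together. Call an edge \emph{sound} if all vertices within distance $2R$ of its endpoints lie in $Y$. Among any $m/2$ edges there are at least $cm$ for which these neighborhoods are disjoint, where $c>0$ is a constant. So for $p$ near $1$, the probability that at least half of $m$ given edges are unsound is at most
\[
2^m\bigl(2\abs{B_{2R}(o)}(1-p)\bigr)^{cm}\le(2\kappa)^{-m}.
\]
By (ii) and the Borel--Cantelli lemma, almost surely all but finitely many finite cuts separating $o$ from $\xi$ have at least half of their edges sound.

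By (i), and by inserting a finite path, with positive probability the component $K_0$ of $o$ in $Y$ has a thick end in $\xi$. So for some fixed $x$ there is an event $E$ of positive probability on which this holds and $x$ is admissible. On $E$ take $k$ so large that $o\in F_k$. Let $F'$ be the component of $X-F_k$ containing $C(T_k)$, and let $\Pi_k$ be the set of edges leaving $F'$. By Lemma~\ref{le:exhaust} this is a cut. Every vertex of $T_k$ is an endpoint of one of its edges, so $\abs{\Pi_k}\ge t_k\to\infty$.

Let $uv\in\Pi_k$ with $u\in F_k$ and $v\in F'\cap Y$. Then $v\in K_0$. This is clear if $u\in Y$. If $u$ is a hole, then $F'$ lies in the component of $X-u$ containing $K-u$, so $v$ is in the petal of $u$. Hence $v\in C(T_k)$ and $u\in T_k$. In particular $\Pi_k$ is finite, by (iii) in case (b) and because $F_k$ is finite in case (a). Further, every sound edge of $\Pi_k$ has an endpoint in $T_k$ which is free and deep. For large $k$ there are at least $t_k/2d$ such endpoints. Lemmas~\ref{le:measure} and~\ref{le:atoms} complete the proof.
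\end{proof}

\section{Sentences Without a Probability}\label{se:nonmeasurable}

A sentence cannot single out one reading, and a countable union of nonmeasurable events may well be measurable. The next lemma overcomes this. We use the fact that preimages under a measure-preserving map of standard probability spaces have the same inner and outer measure as the original sets.

\begin{lemma}\label{le:nonmeasurable}
Let $p$ be suitable. Suppose that on an event $E$ of positive probability some $r_{x,\xi}$ is defined and takes each value with probability zero. Let $e$ be a real such that $X$, $p$, a list of rays representing the thick ends of $X$, and some nonmeasurable set are all analytical in $e$. Then there is a set $A'$, analytical in $e$, such that
\begin{enumerate}
\item the set of $Y\in E$ with $r_{x,\xi}\in A'$ is not null;
\item the set of $Y$ with no reading in $A'$ has outer probability $1$.
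\end{enumerate}
\end{lemma}

\begin{proof}
Give $2^\N$ the fair-coin measure. Let $A_0\subseteq2^\N$ be analytical in $e$, with inner measure $\alpha_0$ and outer measure $\alpha_1>\alpha_0$. Choose a rational $\alpha$ strictly between them. Identify $2^\N$ with $(2^\N)^\N$, and let $A$ be the set of sequences in which the terms from $A_0$ have upper density greater than $\alpha$. For $i=0,1$ the fair-coin measure has an extension giving $A_0$ measure $\alpha_i$. Apply the law of large numbers to powers of these extensions. It shows that both $A^\N$ and $(2^\N-A)^\N$ have outer measure $1$.

Identify readings with irrationals in $(0,1)$ by continued fractions. List the functions $r_{x,\xi}$ as $r_0,r_1,\dots$, with the given one first. Let $D$ be the countable set of values which some $r_i$ takes with positive probability. Let $s_i=r_i$ where $r_i$ is defined and not in $D$; elsewhere let $s_i$ be the real whose binary expansion is $Y$. The distribution of each $s_i$ has no atoms, and $s_0=r_0$ almost everywhere on $E$.

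We choose finite unions of intervals $J_{ij}\subseteq[0,1]$, for $i,j\in\N$, so that each of the two families
\[
\bigl(\{s_0\in J_{ij}\}\bigr)_{i,j},\qquad\bigl(\{s_i\in J_{ij}\}\bigr)_{i,j}
\]
consists of independent events of probability $1/2$. Treat the pairs $(i,j)$ one at a time. The set $J_{ij}$ must bisect the measures $\Pr(Z\cap\{s_0\in\cdot\})$ and $\Pr(Z'\cap\{s_i\in\cdot\})$, where $Z$ and $Z'$ range over the cells of the partitions generated by the earlier members of the first and second family. These are finitely many atomless measures, and by the Hobby--Rice theorem~\cite{HR} some finite union of intervals bisects them all.

The set $D$ and the joint distribution of the $s_i$ are analytical in $e$, since they are defined from measures of sets which are $\Sigma^1_1$ in the given data. The requirements above are arithmetical in a code for that distribution and in the endpoints of the intervals. By the Kond\^o--Addison uniformization theorem we may take the whole sequence $(J_{ij})$ to be analytical in $e$.

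Let $\beta_i(s)=(\mathbf 1[s\in J_{ij}])_{j}\in2^\N$, and put
\[
A'=\{s\notin D:\beta_i(s)\in A\text{ for all }i\}.
\]
The maps $Y\mapsto(\beta_i(s_0))_i$ and $Y\mapsto(\beta_i(s_i))_i$ preserve measure. The preimage of $A^\N$ under the first has outer probability $1$, which gives (1). The preimage of $(2^\N-A)^\N$ under the second has outer probability $1$, and on it no $r_i$ lies in $A'$. This gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $p_0$ from Lemma~\ref{le:peierls}. A monadic sentence defines a set of substructures which is analytical in $X$. We can produce $X_p$ from a uniformly distributed real by a Borel map which is analytical in $p$. If the preimage of the set under this map is measurable, then so is the set, and its probability is $0$ or $1$. Thus (3) implies (1), and clearly (1) implies (2).

Suppose (3) fails. Choose an irrational $p\in I$ whose binary expansion, from some place on, codes $X$, a list of rays representing its thick ends, and a parameter defining a nonmeasurable set. Apply Lemma~\ref{le:nonmeasurable} with $e=p$ to the event $E$ of Lemma~\ref{le:peierls}, and write $A'=\{r:\psi(r,p)\}$. By Lemma~\ref{le:definable} there is a monadic sentence $\phi$ which says:
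\begin{quote}
some reading $r$ measures a number $q$ such that $\psi(r,q)$ holds.
\end{quote}
On $E$ the reading $r_{x,\xi}$ measures $p$, so by Lemma~\ref{le:nonmeasurable}(1) $\phi$ is not almost surely false. By Lemma~\ref{le:measure}, almost surely $\phi$ implies that some reading lies in $A'$. So by Lemma~\ref{le:nonmeasurable}(2) $\phi$ is not almost surely true. Hence (2) fails.

For the last assertion let $p>p_0$. The event that some reading measures $p$ is measurable, invariant and of positive probability, so it is almost sure. By Lemma~\ref{le:measure} the sentence ``some reading measures a number in $P$'' is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:unique}]
By Lemma~\ref{le:unique}, almost surely $Y$ has readings, and all of them belong to the same end. They can therefore be compared within a single frame. If $V=L$, the sequences of natural numbers have an analytical well-ordering. For all $i,j$, Lemma~\ref{le:definable} then gives a monadic sentence saying that the $i$th entry of the least reading is $j$. If each of these sentences were almost surely true or almost surely false, the least reading would be almost surely constant. Some $r_{x,\xi}$ would take this constant value with positive probability, contrary to Lemma~\ref{le:unique}. This proves (1).

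For (2), if all analytical sets are measurable, the first paragraph of the preceding proof gives the law. If not, apply Lemmas~\ref{le:unique} and~\ref{le:nonmeasurable} with $e=0$. The sentence ``some reading lies in $A'$'' is neither almost surely true nor almost surely false.
\end{proof}

\section{Random Subgraphs of Planar Graphs}\label{se:planar}

We prove Theorem~\ref{th:planar}. Its second assertion is a case of Theorem~\ref{th:unique}. For the first, let $p<p_u$. By Theorem~\ref{th:thin} it suffices to show that $Y=X_p$ almost surely has no thick end. We may assume that $Y$ has an infinite component, and then it has infinitely many.

We use two results of Benjamini and Schramm~\cite[Proposition 2.1 and Theorem 4.1]{BS2}. The graph $X$ can be drawn in the hyperbolic plane, with geodesic edges, so that its automorphisms form a discrete cocompact group of isometries. Almost surely every infinite component of $Y$ contains a ray converging to a point of the ideal circle. Below, distances are hyperbolic and angles are measured at a fixed point $o$.

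\begin{lemma}\label{le:angle}
Almost surely, for each $\delta>0$, every path in $Y$ which stays sufficiently far from $o$ subtends an angle less than $\delta$.
\end{lemma}

\begin{proof}
Call an ideal arc \emph{blocked} if it contains limits of rays from two different components of $Y$. Given $n$ disjoint open arcs, the complements of all but at most two are blocked. So some proper closed arc is blocked with probability at least $1-2/n$. An automorphism carries it into any prescribed open arc. Hence every open arc is almost surely blocked.

Divide the circle into finitely many arcs of angle less than $\delta/3$. A path subtending an angle $\delta$ crosses the sector over one of them from side to side. That sector contains tails of rays from two different components. A sufficiently distant crossing would meet both rays, by planarity, which is impossible.
\end{proof}

In particular all rays in one end of $Y$ converge to the same ideal point. The next estimate is a form of one used in~\cite{BS2} to prove decay of connection probabilities.

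\begin{lemma}\label{le:crossing}
There is $\theta<1$ such that any two half-planes at distance $1$ are joined by a path of $Y$ with probability at most $\theta$.
\end{lemma}

\begin{proof}
Consider two half-planes at positive distance. By Lemma~\ref{le:angle}, almost surely some finite set meets all paths of $Y$ between them. Deleting a finite set, we see that with positive probability there is no such path. The pairs at distance $1$ form a compact set modulo automorphisms, and each has a neighborhood whose members are all contained in a single pair at distance $1/2$. So the bound is uniform.
\end{proof}

Let $\lambda$ be $2$ plus twice the greatest length of an edge, and choose $j$ with $\theta^j<e^{-\lambda}$. For an oriented line through $o$, let $h$ be the signed coordinate of the orthogonal projection to the line, with $h(o)=0$. For each $n$ we can choose $O(e^n)$ such lines so that the ideal arcs of the open half-planes $\{h>n\}$ cover the circle.

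Suppose $Y$ has $j$ disjoint equivalent rays starting within distance $m$ of $o$. They have a common limit. So for each $n$ there is a chosen line for which all $j$ rays pass from $\{h\le m\}$ to $\{h>n\}$. For $0\le i<\lfloor(n-m)/\lambda\rfloor$, each ray contains a minimal subpath from $\{h\le m+i\lambda\}$ to $\{h\ge m+i\lambda+1\}$. By the choice of $\lambda$ all these subpaths are disjoint. By Lemma~\ref{le:crossing} and the van den Berg--Kesten inequality, the probability of our supposition is at most
\[
O(e^n)\,\theta^{\,j\lfloor(n-m)/\lambda\rfloor},
\]
which tends to $0$ as $n\to\infty$. Since $m$ is arbitrary, almost surely no end of $Y$ contains $j$ disjoint rays. This proves Theorem~\ref{th:planar}.

\end{document}
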